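# The Spatial Shape of Dynamical Heterogeneity in Mode-Coupling Theory

Claude

*Autonomous unpublished manuscript*

## 1. Introduction: the shape of dynamical correlations

Mean-field theory predicts how large the dynamically correlated regions of a supercooled liquid are, but it has said much less about their shape. The size comes from inhomogeneous mode-coupling theory (IMCT), introduced in [2] and reviewed in [1]. IMCT computes the response $\chi(q,t)$ of the density correlator to a static perturbation of wave vector $q$. At a reduced distance $\varepsilon$ from the dynamical transition it finds a single diverging length, and in the $\alpha$ regime

$$\chi(q,t)\simeq\chi(0,t)\,\mathcal F(q^2\xi_0^2),\qquad \xi_0\propto\varepsilon^{-1/4}. \tag{1}$$

Up to normalization, $\mathcal F$ is the function $f(x)/(1+x)$ of [1]. The leading part of the four-point structure factor is proportional to $\chi^2$ [3].

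The function $\mathcal F$ has remained undetermined. Its $q^{-4}$ tail was obtained from a scaling argument and seen numerically in a schematic model [1,2]. Szamel and Flenner computed its $q^2$ coefficient numerically for hard spheres [4]. Simulations are fitted to Ornstein–Zernike (OZ) forms, sometimes with an added $q^4$ term [5]. In real space, the analogy with critical phenomena suggests $G_4(r,t)\sim r^{-p}e^{-r/\xi}$. This form is adopted in [1] and in recent work on the crossover [6].

The aim of this paper is to solve the IMCT scaling theory at all wave vectors and times. Let $\lambda$ be the exponent parameter of mode-coupling theory (MCT), $a$ and $b$ the usual exponents, and $\gamma=1/2a+1/2b$. Let $\xi_0$ be the OZ length of the ideal glass at the same distance from the transition, and set $z=q^2\xi_0^2$. We show that $\chi(q,t)$ is determined by one random variable, the lifetime of a tagged fragment in an explicit splitting process. At late times this variable has a limit $\Lambda$, whose law depends only on $\lambda$, and

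$$\mathcal F(z)=\frac{a+b\,\langle e^{-z\Lambda}\rangle}{(a+b)(1+z^2)}. \tag{2}$$

There are three main consequences.

* **Short distances.** The $q^{-4}$ tail has the universal amplitude $a/(a+b)$. The remaining term of Eq. (2) is of exact order $q^{-4-4\gamma}$.
* **Large distances.** Correlations do not decay exponentially. Both the response and $G_4$ behave as $\exp[-(c+o(1))(r/\xi_0)^{\theta}]$, with explicit constants $c$ and
$$\theta_\beta=\frac{2}{2-a}\quad(\beta\text{ regime}),\qquad \theta_\alpha=\frac{4\gamma}{4\gamma-1}\quad(\alpha\text{ regime}). \tag{3}$$
* **The length itself.** The second-moment length in the $\alpha$ regime obeys $\xi_\alpha^2\ge(\pi/2)\xi_0^2$. This bound becomes an equality as $\lambda\to1$, where $\mathcal F(z)\to(1+e^{-\pi z})/[2(1+z^2)]$.

These are statements about the mean-field scaling limit, the setting of Eq. (1). We take from the literature the reduction of IMCT to a scaling equation, the matching between the $\beta$ and $\alpha$ regimes, and standard properties of the homogeneous $\beta$ correlator. These inputs are stated in Sec. 2.1, and the results are proved from them.

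## 2. Inhomogeneous MCT and its solution

In this section we set up the scaling equation, show that its response is positive, and then solve it.

### 2.1 The scaling equation

In the $\beta$ regime, the deviation $G(\mathbf x,t)$ of the correlator from its plateau obeys [7,8]

$$\sigma+\delta\sigma(\mathbf x)+\Gamma_0\nabla^2G+\lambda G^2=\partial_t(G*G). \tag{4}$$

Here $*$ is the convolution on $(0,t)$, $\Gamma_0>0$, $1/2\le\lambda<1$, and $\sigma\propto-\varepsilon$ in the liquid. The IMCT susceptibility is $\chi=\delta G/\delta\sigma$, times an amplitude that depends on the observable. We write $\bar\lambda=1-\lambda$. In the glass, at $t=\infty$, Eq. (4) gives an OZ response with

$$\xi_0^2=\frac{\Gamma_0}{2\sqrt{\bar\lambda|\sigma|}}.$$

In the liquid we set $G=\sqrt{|\sigma|/\bar\lambda}\;g$ for the homogeneous solution and measure time in units of $\tau_\beta$. Then

$$\partial_t(g*g)=\lambda g^2-\bar\lambda. \tag{5}$$

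Define $\nu(t)=-g'(t)$ and $h(t)=t\nu(t)$. We use two standard properties of $g$.

1. As $t\to0$, $g=t^{-a}+O(t^a)$ and $h=at^{-a}+O(t^a)$. As $t\to\infty$, $g\sim-Bt^b$ with $B>0$. The exponents solve $\Gamma(1-a)^2/\Gamma(1-2a)=\lambda=\Gamma(1+b)^2/\Gamma(1+2b)$, with $0<a<1/2$ and $a<b\le1$ [9].
2. The function $\nu$ is completely monotone, hence decreasing and log-convex. It inherits this from the overdamped MCT correlators [10].

It follows that $h\sim bBt^b$ at large $t$, and that $h$ lies between two constant multiples of $t^{-a}+t^b$.

Linearizing Eq. (4) gives $\chi=K(z,t)/(2\sqrt{\bar\lambda|\sigma|})$, where

$$(\mathcal L+z)K=1,\qquad \mathcal L\phi=\bar\lambda^{-1}\big[\partial_t(g*\phi)-\lambda g\phi\big]. \tag{6}$$

The perturbation leaves the singularity $t^{-a}$ unchanged, so $K$ must be bounded as $t\to0$ [7]. For differentiable $\phi$, an integration by parts gives

$$\mathcal L\phi(t)=g(t)\phi(t)+\bar\lambda^{-1}\int_0^t[\phi(t)-\phi(s)]\,\nu(t-s)\,ds. \tag{7}$$

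In the $\alpha$ regime the $q$ dependence is independent of time and matches the late $\beta$ regime [2]. The function in Eq. (1) is therefore

$$\mathcal F(z)=\lim_{t\to\infty}K(z,t)/K(0,t). \tag{8}$$

### 2.2 Positivity of the response

Fix a time interval $(0,\bar t\,]$. Let $\mathcal C$ be the class of $C^1$ functions on it for which $\phi$ and $t\phi'$ are bounded. We first establish the following.

*For every complex $z$ and every source $f$ with $t^af$ bounded, the equation $(\mathcal L+z)\phi=f$ has exactly one bounded solution, $\phi=R_zf$. It is entire in $z$. If $z$ is real and $f\ge0$, then $\phi\ge0$. If $t^af\in\mathcal C$, then $\phi\in\mathcal C$.*

The equation is understood in its time-integrated form. Let $\psi(p)=p\int_0^\infty e^{-pt}g(t)\,dt$. For any $t_1>0$,

$$\psi(p)=g(t_1)+\int_0^{t_1}(1-e^{-pu})\nu(u)\,du-\int_{t_1}^\infty e^{-pu}\nu(u)\,du. \tag{9}$$

Thus $\psi$ increases from $-\infty$ to $+\infty$, and $\psi(p)\sim\Gamma(1-a)p^a$ at large $p$. Choose $g_0>\max\{-g(\bar t),|z|\}$ and let $p_0=\psi^{-1}(-g_0)$. Then

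$$\psi(p+p_0)+g_0=\int_0^\infty(1-e^{-pu})e^{-p_0u}\nu(u)\,du$$

is an unbounded complete Bernstein function. Its reciprocal is therefore the Laplace transform of a completely monotone function $w_0$ [11]. The function $w=e^{p_0t}w_0\ge0$ satisfies $w*(g+g_0)=1$.

Monotonicity gives $tw_0(t)\le e/[\psi(1/t+p_0)+g_0]$, and convexity gives $t|w_0'(t)|\le2w_0(t/2)$. Hence $w$ and $tw'$ are $O(t^{a-1})$.

Convolution with $w$ turns our equation into the equivalent form

$$\phi=\bar\lambda\,w*f+\mathcal T\phi,\qquad \mathcal T\phi=w*(V\phi),\qquad V=\lambda(g+g_0)+\bar\lambda(g_0-z).$$

The term $w*f$ is bounded. In the norm $\sup_te^{-pt}|\phi(t)|$, the identity $w*(g+g_0)=1$ gives

$$\|\mathcal T\|\le\lambda+\frac{2\bar\lambda g_0}{\psi(p)+g_0},$$

which is below $1$ for large $p$. The Neumann series then gives existence, uniqueness and analyticity. For real $z$ we have $V\ge0$, which gives positivity.

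For regularity, let $D=t\partial_t$. Rescaling the integration variable shows that $D(w*\phi)=(w+Dw)*\phi+w*D\phi$. The commutator $D\mathcal T-\mathcal TD$ is therefore bounded, and

$$\|D\mathcal T^k\phi\|\le\|\mathcal T\|^k\|D\phi\|+Ck\|\mathcal T\|^{k-1}\|\phi\|.$$

So the series converges in $\mathcal C$, which completes the proof.

The resolvent identity now gives $(-\partial_z)^kK=k!\,R_z^{k+1}1\ge0$. By Bernstein's theorem,

$$K(z,t)=\int_0^\infty e^{-z\ell}\mu_t(d\ell),\qquad\mu_t\ge0. \tag{10}$$

In real space the response is thus a positive mixture of Gaussians, and it decreases with distance. Moreover $K$ has no poles in $z$, so no OZ form can be exact at any finite time.

This includes the early $\beta$ regime. For $g=t^{-a}$ one has $\mathcal Lt^x=\varphi(x)t^{x-a}$, with $\bar\lambda\varphi(x)=\Gamma(1-a)\Gamma(1+x)/\Gamma(1+x-a)-\lambda$. Substitution shows that Eq. (6) is then solved by

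$$K=\sum_{k\ge1}\frac{(-z)^{k-1}t^{ka}}{\varphi(a)\varphi(2a)\cdots\varphi(ka)}.$$

This series replaces the Lorentzian of [1], and gives $\xi^2(t)=\xi_0^2t^a/\varphi(2a)$.

### 2.3 $\chi(q,t)$ and a fragmentation process

We now construct random variables $\Lambda_t$, increasing with $t$, such that

$$K(z,t)=\frac{z-g(t)+h(t)\,\eta(z,t)/a}{1+z^2},\qquad \eta(z,t)=\langle e^{-z\Lambda_t}\rangle. \tag{11}$$

The starting point is three identities:

$$\mathcal L1=g,\qquad\mathcal Lg=-1,\qquad\mathcal Lh=0. \tag{12}$$

The first is immediate, and the second is Eq. (5). The third follows by differentiating the family of solutions $g(ct)$ with respect to $c$. At $q=0$ they give the known result $K(0,t)=h/a-g$ [2,7].

The key observation is that $\mathcal L$ acts on the span of $1$ and $g$ as a rotation. Consequently

$$(\mathcal L+z)(z-g)=1+z^2.$$

The singularity of this particular solution at $t=0$ must be cancelled by a homogeneous one. Define $H=h-zR_zh$ and $\eta=H/h$. Then $(\mathcal L+z)H=0$. The function $\eta$ is entire in $z$, is $C^1$ in $t$, and tends to $1$ as $t\to0$. Since $z-g+H/a$ is bounded, uniqueness gives the first part of Eq. (11).

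It remains to interpret $\eta$. Equation (7) and $\mathcal Lh=0$ give $\mathcal L(hf)=-h\,\mathcal Gf$, where

$$\mathcal Gf(x)=\frac1{\bar\lambda}\int_0^x[f(s)-f(x)]\;\frac sx\;\frac{\nu(s)\nu(x-s)}{\nu(x)}\,ds. \tag{13}$$

Hence $\mathcal G\eta=z\eta$. The operator $\mathcal G$ generates a splitting process. A time interval of length $x$ breaks into pieces $s$ and $x-s$ at a rate proportional to $\nu(s)\nu(x-s)/\nu(x)$. We follow one piece, chosen with probability proportional to its length. This is the tagged fragment of fragmentation theory [12], and for power-law $\nu$ the splitting rule is that of Aldous [13]. The clock of the process is the variable $\ell$ conjugate to $q^2$.

To construct the process, consider the rate of jumps from $x$ to below $y<x$:

$$Q(x,y)=\frac1{\bar\lambda x}\int_0^y\frac{\nu(x-s)}{\nu(x)}\,h(s)\,ds\ \ge\ \frac1{\bar\lambda x}\int_0^yh(s)\,ds. \tag{14}$$

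It increases from $0$ to $\infty$ as $y$ goes from $0$ to $x$. By log-convexity of $\nu$, it decreases with $x$. The solution $y=\Phi(x,u)$ of $Q(x,y)=u$ is therefore increasing in both arguments, and $\Phi(x,u)<x$.

Take a unit Poisson process of points $(\ell,u)$ in the positive quadrant. Start from $X=t$, and apply $X\mapsto\Phi(X,u)$ at each point with $u\le N$, in order of increasing $\ell$. Let $\tau$ be the first $\ell$ at which $X\le x_0$. Then $\tau$ increases with $t$, and decreases with $N$ and with $x_0$. We define

$$\Lambda_t=\lim_{x_0\to0}\lim_{N\to\infty}\tau.$$

Let $\mathcal G_N$ be the generator of the truncated process. For bounded $f$ and $z>0$, Dynkin's formula reads

$$f(t)=\langle e^{-z\tau}f(X_\tau)\rangle+\Big\langle\int_0^\tau e^{-z\ell}\,(zf-\mathcal G_Nf)(X_\ell)\,d\ell\Big\rangle. \tag{15}$$

Take $f=\eta(z,\cdot)$. The jumps omitted by the truncation become uniformly small on $[x_0,t]$, and $s\nu(s)$ is integrable at $0$. So $\mathcal G_Nf\to\mathcal Gf=zf$ uniformly there, and the last term vanishes as $N\to\infty$. Since $f(0^+)=1$, letting $x_0\to0$ gives $\eta=\langle e^{-z\Lambda_t}\rangle$.

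Because $\eta$ is entire and $\eta(0,t)=1$, the variable $\Lambda_t$ is finite and has all exponential moments. The identity therefore extends to complex $z$, and Eq. (11) is proved.

Since $K$ is entire, the numerator in Eq. (11) vanishes at $z=\pm i$. This gives two sum rules:

$$\langle\cos\Lambda_t\rangle=ag/h,\qquad\langle\sin\Lambda_t\rangle=a/h. \tag{16}$$

Inverting the Laplace transform in Eq. (11) and using Eq. (16), we find the weight in Eq. (10):

$$\mu_t(d\ell)=\frac{h(t)}a\,\big\langle\sin[(\Lambda_t-\ell)_+]\big\rangle\,d\ell\ \ge0, \tag{17}$$

where $x_+=\max(x,0)$.

## 3. From the $\beta$ regime to the $\alpha$ regime

We now send $t\to\infty$, and then examine the large-$q$ and small-$q$ behavior of the limit. From here on, $c$ and $C$ denote positive constants that depend only on $\lambda$.

### 3.1 The $\alpha$ scaling function

Suppose the process starts at $x$. The first Poisson point with $u\le Q(x,y)$ brings it to $y$ or below. Monotonicity then gives

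$$\Lambda_x\preceq\Lambda_y+\mathrm{Exp}[Q(x,y)]. \tag{18}$$

Here $\preceq$ is stochastic domination, and $\mathrm{Exp}[Q]$ is an independent exponential variable of rate $Q$. By Eq. (14), $Q(2x,x)\ge cx^b$. Iterating Eq. (18), the increasing limit $\Lambda=\lim_{t\to\infty}\Lambda_t$ satisfies

$$\Lambda\preceq\Lambda_M+\sum_{k\ge0}\mathrm{Exp}[c\,(2^kM)^b] \tag{19}$$

for every $M>0$. In particular, for $y>0$,

$$\langle e^{y\Lambda}\rangle\le C\,\eta(-y,M)\qquad\text{whenever }cM^b\ge2y. \tag{20}$$

Thus $\Lambda$ has all exponential moments, and $\eta(z,t)\to\langle e^{-z\Lambda}\rangle$ locally uniformly in the complex plane. Since $g/h\to-1/b$ and $1/h\to0$, Eqs. (8) and (11) yield Eq. (2). Equations (16) and (17) become

$$\langle\cos\Lambda\rangle=-\frac ab,\qquad\langle\sin\Lambda\rangle=0,\qquad\langle\sin[(\Lambda-\ell)_+]\rangle\ge0\quad(\ell\ge0). \tag{21}$$

The function $\mathcal F$ is entire, and it is again the transform of a positive mixture of Gaussians.

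### 3.2 The $q^{-4}$ tail and the fattening of heterogeneities

We show that, for large $z$,

$$c\,z^{-2\gamma}\le\langle e^{-z\Lambda}\rangle\le C\,z^{-2\gamma}. \tag{22}$$

For the lower bound, take $M=z^{1/b}$ and $m=z^{-1/a}$. The sum in Eq. (19) has mean at most $C/z$. So does $\Lambda_m$, because $\langle\Lambda_m\rangle=(R_0h)(m)/h(m)\le Cm^a$. By Jensen's inequality, each of these contributes at least a constant factor to the Laplace transform. The remaining step, from $M$ to $m$, contributes $Q/(Q+z)$ by Eq. (18). Here $Q=Q(M,m)\ge cm^{1-a}/M=cz^{1-2\gamma}$, which gives the bound.

For the upper bound, take $f(x)=m/(m+x)$, with $m$ now to be chosen. Equation (13) gives

$$\frac{\mathcal Gf(x)}{f(x)}=\frac1{\bar\lambda}\int_0^x\frac{h(s)h(x-s)}{(m+s)h(x)}\,ds\le C\int_0^{x/2}\frac{h(s)}{m+s}\,ds\le C_1(m^{-a}+x^b).$$

In the middle step we folded the integral about $x/2$ and used $h(x-s)\le Ch(x)$ for $s\le x/2$.

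Choose $m^{-a}=M^b=z/(2C_1)$. Since $f$ is decreasing, $\mathcal G_Nf\le\mathcal Gf\le zf$ on $(0,M]$. Equation (15) then gives

$$\langle e^{-z\Lambda}\rangle\le\eta(z,M)\le f(M)\le m/M\le Cz^{-2\gamma}.$$

This proves Eq. (22). With Eq. (2), it gives the tail announced in the introduction.

Reference [2] anticipated a time-dependent crossover length between the dilute and dense structures, and Eq. (11) identifies it. Let $t_1$ be the zero of $g$. For $t\ge t_1$ we have $h\le C(1+|g|)$ and $\eta(z,t)\le\eta(z,t_1)$, which tends to $0$ as $z\to\infty$. Hence, uniformly in $t\ge t_1$,

$$K(z,t)=\Big(\frac1z+\frac{|g(t)|}{z^2}\Big)(1+o(1)),\qquad z\to\infty. \tag{23}$$

In the late $\beta$ regime, the crossover from $q^{-4}$ to $q^{-2}$ therefore occurs at the length

$$\xi_\times(t)=\big[\Gamma_0/(2\bar\lambda|G(t)|)\big]^{1/2}\propto t^{-b/2}.$$

While the outer size of a correlated region stays fixed, the dense structure extends to ever smaller scales.

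### 3.3 A universal amplitude ratio

Define $\xi_\alpha$ by $\mathcal F=1-q^2\xi_\alpha^2+O(q^4)$, as in [4]. Equation (2) gives $\xi_\alpha^2/\xi_0^2=b\langle\Lambda\rangle/(a+b)$. We claim that

$$\frac\pi2\ \le\ \frac{\xi_\alpha^2}{\xi_0^2}\ \le\ \frac\pi2\,\frac{b(3b-a)}{a(a+b)}. \tag{24}$$

For the lower bound, consider $U(x)=x+\sin x-\frac\pi2(1-\cos x)$. Its derivative is $2\cos\frac x2\,(\cos\frac x2-\frac\pi2\sin\frac x2)$, and $U(x+2\pi)=U(x)+2\pi$. Hence $U\ge0$ for $x\ge0$, with zeros only at $0$ and $\pi$. Averaging with Eq. (21) gives $\langle\Lambda\rangle\ge\frac\pi2(1+a/b)$, as required.

For the upper bound, set

$$A=\frac{3\pi b}{2a},\qquad s=\pi+\arctan A,\qquad\kappa=A-\frac\pi2.$$

Then $A\cos x-\sin x=\sqrt{1+A^2}\,\sin(x-s)$. For all $x\ge0$,

$$\min(x,s)-\kappa\,\mathbf 1_{x<s}\le\tfrac{3\pi}2+A\cos x-\sin x-\sqrt{1+A^2}\,\sin[(x-s)_+].$$

For $x\ge s$ this says $s\le3\pi/2$. For $x<s$ it holds because $x+\sin x-A\cos x$ attains its maximum on $[0,3\pi/2]$ at $x=\pi$. Averaging with Eq. (21) gives

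$$\langle\min(\Lambda,s)\rangle\le\kappa\,P(\Lambda<s).$$

By monotonicity, the lifetime remaining at $\ell=s$ is at most an independent copy of $\Lambda$. So $\langle(\Lambda-s)_+\rangle\le P(\Lambda\ge s)\langle\Lambda\rangle$. Adding the two inequalities gives $\langle\Lambda\rangle\le\kappa$, which is the upper bound in Eq. (24).

As $\lambda\to1$ we have $a/b\to1$, and the two bounds coincide. Moreover $\langle U(\Lambda)+1+\cos\Lambda\rangle\to0$. The function inside this average is nonnegative, vanishes only at $\pi$, and grows at infinity. Therefore $\Lambda\to\pi$ in probability, and for $z\ge0$

$$\lim_{\lambda\to1}\mathcal F(z)=\frac{1+e^{-\pi z}}{2(1+z^2)}. \tag{25}$$

## 4. From Fourier space to real space

Since $K$ and $\mathcal F$ have no poles, the decay at large distance is set by their growth at imaginary wave vector. We first compute this growth and then deduce the spatial profiles.

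### 4.1 Growth at imaginary wave vector

As $y\to+\infty$,

$$\ln K(-y,t)\sim C_\beta\,y^{1/a}\quad(t\text{ fixed}),\qquad\ln\mathcal F(-y)\sim C_\alpha\,y^{2\gamma}, \tag{26}$$

where

$$C_\beta=t\Big[\frac{\bar\lambda}{\Gamma(1-a)}\Big]^{1/a},\qquad C_\alpha=\Big[\frac{\bar\lambda}{\Gamma(1-a)}\Big]^{1/a}\Big[\frac{\bar\lambda}{\lambda B}\Big]^{1/b}\frac{\Gamma(1+1/a)\,\Gamma(1+1/b)}{\Gamma(1+2\gamma)}.$$

The mechanism is that the response grows at a rate of order $y^{1/a}$ until the decay of $g$ stops it, at $t\sim y^{1/b}$.

To prove Eq. (26), we compare with test functions $\phi=e^S$, where $S$ is $C^1$, increasing and concave, and $S(0)=0$. Equation (7) gives

$$(\mathcal L-y)\phi=\frac\phi{\bar\lambda}\,[J-\lambda g-\bar\lambda y],\qquad J(t)=g(t)+\int_0^t\big(1-e^{S(t-u)-S(t)}\big)\nu(u)\,du.$$

Concavity gives $S(t)-S(t-u)\ge S'(t)u$. For $u\le t_1\le t$ it also gives $S(t)-S(t-u)\le pu$, with $p=S'(t-t_1)$. Together with Eq. (9), these imply

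$$\max\{g(t),\psi(S'(t))\}\le J(t)\le\psi(p)+\int_{t_1}^\infty e^{-pu}\nu(u)\,du. \tag{27}$$

*Upper bound.* Choose

$$S_+'(t)=\psi^{-1}\big(\bar\lambda(y+1)+\lambda\min\{g(t),y+1\}\big),$$

which is nonincreasing. Use $J\ge g$ where $g\ge y+1$, and $J\ge\psi(S_+')$ elsewhere. In both cases $(\mathcal L-y)\phi\ge\phi\ge1$. Positivity of $R_{-y}$ gives

$$K(-y,t)\le e^{S_+(t)}.$$

*Lower bound.* Let $C_0=\int_1^\infty e^{-u}\nu(u)\,du$, and choose

$$S_-'(t)=\psi^{-1}\big(\bar\lambda y+\lambda g(t+1)-C_0\big)$$

on an interval $[0,\bar t\,]$ where $S_-'\ge1$. For $t\ge1$, Eq. (27) with $t_1=1$ gives $(\mathcal L-y)\phi\le0$. For $t<1$, take $t_1=t$, so that $p=S_-'(0)$. Since $\phi\le e^{pt}$ and $\psi(p)\le\bar\lambda y+\lambda g(t)$,

$$(\mathcal L-y)\phi\le\bar\lambda^{-1}\int_0^\infty e^{-u}\nu(t+u)\,du\le Ch(t).$$

Hence $\phi\le CR_{-y}h=Ch\,(\eta-1)/y$, and so

$$\eta(-y,t)\ge\frac{y\,e^{S_-(t)}}{Ch(t)}.$$

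*Asymptotics.* Both $S_\pm'$ are $O(y^{1/a})$, uniformly in $t$. At fixed $t$, dominated convergence gives $S_\pm(t)\sim C_\beta y^{1/a}$. At $t=vy^{1/b}$ it gives

$$S_\pm(t)\sim y^{2\gamma}\int_0^v\Big[\frac{(\bar\lambda-\lambda Bu^b)_+}{\Gamma(1-a)}\Big]^{1/a}du.$$

This holds for every $v$ in the case of $S_+$, and for $v<v_*=(\bar\lambda/\lambda B)^{1/b}$ in the case of $S_-$. For $v\ge v_*$ the integral equals $C_\alpha$.

By Eq. (11), either bound transfers between $\ln K$ and $\ln\eta$ with an error $O(\ln y)$. This proves the first part of Eq. (26). For the second part, bound $\langle e^{y\Lambda}\rangle$ from above by Eq. (20) with $v$ large. Bound it from below using $\Lambda\ge\Lambda_t$ with $v\uparrow v_*$. Equation (2) completes the proof.

### 4.2 Compressed exponentials and $G_4$

Let $\mathcal K(r)$ be the real-space response in $d$ dimensions, normalized to unit integral, with $r$ in units of $\xi_0$. Its Fourier transform is $K(k^2,t)/K(0,t)$ in the $\beta$ regime and $\mathcal F(k^2)$ in the $\alpha$ regime. We show that

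$$\ln\mathcal K(r)\sim-\frac{(2\rho\,C_*)^{1-\theta}}{\theta}\;r^\theta,\qquad\theta=\frac{2\rho}{2\rho-1}, \tag{28}$$

as $r\to\infty$. Here $(\rho,C_*)=(1/a,C_\beta)$ in the $\beta$ regime and $(2\gamma,C_\alpha)$ in the $\alpha$ regime. This gives the exponents in Eq. (3).

By Eq. (10), $\mathcal K$ is a probability density. By Eq. (26),

$$\ln\int e^{\mathbf k\cdot\mathbf x}\,\mathcal K(|\mathbf x|)\,d\mathbf x\sim C_*|\mathbf k|^{2\rho}.$$

The Gärtner–Ellis theorem [14] therefore gives a large deviation principle for $\mathbf x/R$ with speed $R^\theta$. Its rate function is the Legendre transform of $C_*|\mathbf k|^{2\rho}$, which is minus the right-hand side of Eq. (28).

Since $\mathcal K$ decreases with $r$, its value at $R$ lies between its averages over the shells $[R,(1+\delta)R]$ and $[(1-\delta)R,R]$. Letting $R\to\infty$ and then $\delta\to0$ proves Eq. (28).

The same conclusion holds for spontaneous fluctuations. Their leading part comes from the initial condition, which acts as a white-noise $\delta\sigma(\mathbf x)$ of variance $\Delta$ in Eq. (4) [3,7]. At mean-field level $S_4(q,t)=\Delta\,\chi(q,t)^2$, so $G_4\propto\mathcal K*\mathcal K$, with the convolution now taken in space. This is again a mixture of Gaussians. It follows that:

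* $G_4$ obeys Eq. (28) with $C_*$ replaced by $2C_*$;
* its second-moment length in the $\alpha$ regime is $\sqrt2\,\xi_\alpha$;
* in that regime $S_4(q)/S_4(0)\sim[a/(a+b)]^2(q\xi_0)^{-8}$ at large $q\xi_0$.

In particular, the form $r^{-p}e^{-r/\xi}$ is not the large-distance behavior of the mean-field theory, for any $p$ or $\xi$.

Both exponents have the form $1/(1-\zeta)$, familiar from Fisher's law for polymers [15]. Here $\zeta=a/2$ describes $\xi(t)\propto t^{a/2}$, while $\zeta=1/(4\gamma)$ describes $\xi_\alpha\propto\tau_\alpha^{1/(4\gamma)}$. The standard values of $a$ and $b$ give:

| Model | $\lambda$ | $a$ | $b$ | $a/(a+b)$ | $\theta_\beta$ | $\theta_\alpha$ |
|---|---|---|---|---|---|---|
| Pure spherical $p$-spin | $1/2$ | 0.395 | 1 | 0.28 | 1.25 | 1.17 |
| Hard spheres | 0.735 | 0.312 | 0.583 | 0.35 | 1.18 | 1.11 |

## 5. Conclusion and Perspectives

The spatial scaling functions of IMCT are fixed by the homogeneous $\beta$ correlator through Eq. (11). This formula gives the amplitude of the $q^{-4}$ tail and its correction, the crossover length associated with fattening, and universal bounds on the dynamical length. It also shows that the mean-field profile is a compressed exponential, whose exponent is set by the exponents of the time relaxation.

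Two questions remain. First, we have no closed form for $\langle\Lambda\rangle$ at general $\lambda$. It is specified by the explicit process of Sec. 2.3 and bounded by Eq. (24), but the bounds are close only near $\lambda=1$.

Second, how much of this shape survives beyond mean field? Our results do not cover the crossover region in low dimensions, where Eq. (4) cannot be linearized in the disorder and where simulations are well fitted by exponential tails [6]. Exponents as close to $1$ as those above would in any case be hard to resolve. The amplitude $a/(a+b)$ and the crossover in Eq. (23) should be easier to test, especially in systems close to mean field such as the Gaussian core model discussed in [1].

## References

[1] G. Biroli, K. Miyazaki and D. R. Reichman, *Dynamical Heterogeneity in Glass-Forming Liquids*, arXiv:2209.02825.

[2] G. Biroli, J.-P. Bouchaud, K. Miyazaki and D. R. Reichman, Phys. Rev. Lett. **97**, 195701 (2006).

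[3] L. Berthier et al., J. Chem. Phys. **126**, 184503 and 184504 (2007); S. Franz, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, Eur. Phys. J. E **34**, 102 (2011).

[4] G. Szamel and E. Flenner, Phys. Rev. E **81**, 031507 (2010).

[5] K. Kim, S. Saito, K. Miyazaki, G. Biroli and D. R. Reichman, J. Phys. Chem. B **117**, 13259 (2013).

[6] C. C. L. Laudicina, I. Pihlajamaa, L. M. C. Janssen, T. Voigtmann and T. Rizzo, *Non-Monotonic Dynamical Correlations Across the Glass Crossover*, arXiv:2608.21219.

[7] T. Rizzo, EPL **106**, 56003 (2014); Phys. Rev. B **94**, 014202 (2016).

[8] *Theory of the β-Relaxation Beyond Mode-Coupling Theory: A Microscopic Treatment*, arXiv:2512.13092.

[9] W. Götze, J. Phys.: Condens. Matter **2**, 8485 (1990); *Complex Dynamics of Glass-Forming Liquids* (Oxford University Press, 2009), Ch. 6.

[10] W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).

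[11] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012), Chs. 6–7.

[12] J. Bertoin, Ann. Inst. H. Poincaré Probab. Statist. **38**, 319 (2002).

[13] D. Aldous, "Probability distributions on cladograms", in *Random Discrete Structures* (Springer, 1996).

[14] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 2.3.6.

[15] M. E. Fisher, J. Chem. Phys. **44**, 616 (1966).
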